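\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\NL}{\mathrm{NL}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ov}{\overline}

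\title[K3 surfaces with a single elliptic fibration]{Non-thin rational points on K3 surfaces with a single elliptic fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there are K3 surfaces over number fields which have the Hilbert property and whose geometric Picard lattice is the hyperbolic plane. Such a surface has one elliptic fibration, one section and finitely many automorphisms. The examples are Zariski dense in a family with nine moduli.

Their rational points come from a dominating surface of Kodaira dimension one, on which we produce a section by Hodge theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ denote the even unimodular lattice of signature $(1,1)$. Our main result is the following.

\begin{theorem}\label{thm:main}
There are K3 surfaces $X$ over number fields $k$ such that $\Pic(X_{\ov k})\cong U$ and $X(k)$ is not thin.

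More precisely, let $s=(a,b,q_1,q_2)\in\Aff^{17}$ run through the quadruples of binary forms of degrees $2,3,4,4$. The surfaces
\begin{equation}\label{eq:X}
X_s\colon\quad y^2=x^3+a\bigl(q_1(t),q_2(t)\bigr)\,x+b\bigl(q_1(t),q_2(t)\bigr)
\end{equation}
form, for general $s$, a family of K3 surfaces with nine moduli. For a Zariski dense set of $s\in\Aff^{17}(\ov\QQ)$, the geometric Picard lattice of $X_s$ is $U$ and $X_s(k)$ is not thin for some number field $k$.
\end{theorem}

A variety whose set of rational points is not thin has the \emph{Hilbert property} \cite[\S3.1]{Serre}. It has the \emph{potential} Hilbert property if this holds over a finite extension of the ground field. Every K3 surface over a number field is expected to have the potential Hilbert property \cite[Conjecture~1.7]{CDJLZ}.

After work of Corvaja--Zannier \cite{CZ} and Demeio \cite{Demeio}, Gvirtz-Chen and Mezzedimi \cite{GM1,GM2} proved this for all K3 surfaces with two elliptic fibrations. Gvirtz-Chen, Huang, Ji and Xie have since proved it for K3 surfaces with an automorphism of positive entropy (see \cite[\S1]{Xu}). The elliptic K3 surfaces left over are those with exactly one elliptic fibration. In \cite{GM2} they are sorted into $93$ classes and posed as an open problem. The class with Picard lattice $U$ is that of the very general elliptic K3 surface with a section. Its members have trivial Mordell--Weil group and finite automorphism group. Their rational points are potentially dense by Bogomolov--Tschinkel \cite{BoT}, but we know of no earlier example with the Hilbert property.

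The difficulty lies in the fibrewise multiplication maps $[\ell]$ and their twists. The argument of \cite{GM2} descends the Hilbert property along a K3 cover whose degree is prime to the degrees of all covers branched only in fibres of every elliptic fibration. When there is just one fibration, each $[\ell]$ is such a cover, so no degree will do.

We use a cover of a different kind. The surface \eqref{eq:X} maps to the plane, and the tangent lines of a plane cubic $E$ pull back to curves of genus one. These form a properly elliptic surface $W\to E$ dominating $X_s$, with no fibre of $X_s$ in the branch curve. We show in Sections~\ref{sec:covers} and~\ref{sec:cubics} that $X_s$ has the potential Hilbert property as soon as $W\to E$ has a section. It remains to find a section without creating new divisor classes on $X_s$. This imposes $p_g(W)-p_g(X_s)=8$ conditions on the nine moduli, and in Sections~\ref{sec:periods} and~\ref{sec:proof} we prove that they can be met.

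Several ingredients come from earlier work. Transversal families of genus one curves are suggested in \cite[Remark~4.6]{BoT}. The combination of Faltings' theorem with simple connectedness is due to \cite{CZ,Demeio}, and multiples of a curve are used for Kummer varieties in \cite{GH}. Our formula for the derivative of the period map is a variant of Shepherd-Barron's \cite{SB}. We feed it into Green's density criterion \cite[\S5.3.4]{Voisin}; see \cite{Park} for dense Mordell--Weil jumps in the full moduli space of Jacobian elliptic surfaces. The use of Ax--Schanuel to exclude unwanted Hodge classes follows \cite{BKU,KU}.

Theorem~\ref{thm:main} is unconditional, but it does not settle the problem of \cite{GM2}. It concerns one of the $93$ classes and a $9$-dimensional part of its $18$-dimensional moduli space. In Section~\ref{sec:bisections} we show that some such restriction is unavoidable if the rational points are to come from bisections of genus at most one.

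\section{Covers by elliptic surfaces}\label{sec:covers}

An \emph{elliptic fibration} is a fibration in curves of genus one, possibly without a section. The \emph{branch curve} of a dominant rational map of surfaces $W\dashrightarrow X$, or of the corresponding extension of function fields, is the branch divisor of the normalisation of $X$ in that extension. A K3 surface $X$ is simply connected. Hence, by purity, every nontrivial finite extension of $\ov k(X)$ has a non-empty branch curve.

\begin{proposition}\label{prop:criterion}
Let $X$ be a K3 surface over a number field $k$, with an elliptic fibration $\pi\colon X\to\PP^1$ which has a section and geometrically irreducible fibres. Let $\phi\colon W\to E$ be an elliptic fibration of a smooth, projective, geometrically integral surface over a curve, and let $f\colon W\dashrightarrow X$ be dominant, all defined over $k$. Assume that
\begin{enumerate}
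\item[(a)] infinitely many fibres of $\phi$ have infinitely many $k$-points;
\item[(b)] the branch curve of $f$ contains no fibre of $\pi$;
\item[(c)] the image $f(\Gamma)$ of a general fibre $\Gamma$ of $\phi$ has positive self-intersection.
\end{enumerate}
Then $X(k)$ is not thin.
\end{proposition}

\begin{proof}
Suppose that $X(k)$ lies in the union of a proper closed subset $Z$ and the images of the sets $Y_i(k)$, for finitely many finite covers $Y_i\to X$ of degree at least $2$. We may take the $Y_i$ normal and geometrically integral. Put $K_0=\ov k(X)$ and choose a finite Galois extension $M/K_0$, with group $G$, containing all the fields $\ov k(Y_i)$.

By the \emph{degree} of a curve on $X$ we mean its intersection number with a fibre of $\pi$. By (c) and the Hodge index theorem, only finitely many irreducible curves are orthogonal to $f(\Gamma)$, and none of them is a fibre. Choose a prime $\ell\nmid|G|$ such that $\ell^2$ exceeds both the sum of their degrees and the degree of the branch curve of $f$. The map $f_\ell=[\ell]\circ f$ gives a tower
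\[K_0\subset K_1\subset K_2=\ov k(W),\qquad [K_1:K_0]=\ell^2 .\]

\emph{Step 1: $M\cap K_2=K_0$.} Suppose that $M_0=M\cap K_2$ is larger than $K_0$. Its degree is prime to $\ell$, so $M_0\otimes_{K_0}K_1$ is a field and is a nontrivial subextension of $K_2/K_1$. Its branch curve over $K_1$ is non-empty and contained in that of $f$. By (b) it is horizontal. Since $[\ell]$ is \'etale on the generic fibre of $\pi$, this curve is the full inverse image of the horizontal part of the branch curve of $M_0/K_0$. It therefore has degree at least $\ell^2$, contrary to the choice of $\ell$. So $MK_2/K_2$ has Galois group $G$.

\emph{Step 2: every irreducible curve $D\subset X_{\ov k}$ is the image under $f_\ell$ of a $\phi$-horizontal curve, at whose generic point $f_\ell$ is \'etale.} There is an irreducible curve $D'$ with $[\ell](D')=D$ and $D'\cdot f(\Gamma)>0$. Indeed, if $D$ is a fibre we take $D'=D$, and otherwise $[\ell]^{-1}(D)$ has degree at least $\ell^2$. As $f$ is a morphism near a general fibre of $\phi$, the set $f^{-1}(D')$ contains an irreducible $\phi$-horizontal curve $D''$. The $2$-form of $X$ pulls back under $f$ and $f_\ell$ to nonzero regular $2$-forms on $W$. Their zero divisors are vertical, because $K_W\cdot\Gamma=0$. So $f$ and $f_\ell$ are \'etale at the generic point of $D''$, and they map $D''$ onto $D'$ and $D$ respectively.

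\emph{Step 3.} Let $N\subset G$ be the normal subgroup generated by the inertia groups of $MK_2/K_2$ along the $\phi$-horizontal curves. By Step~2, the extension $M^N/K_0$ has empty branch curve. Hence $N=G$, and every nontrivial subextension of $MK_2/K_2$ is ramified over the generic fibre of $\phi$.

Let $W^\circ\subset W$ be a dense open subset on which $f_\ell$ is defined and avoids $Z$ and the branch curves of the $Y_i$. Put $W_i=W^\circ\times_XY_i$. By Step~1, $W_i$ is geometrically integral. The generic fibre of $W_i\to E$ is geometrically connected, since an extension of constants would be unramified. It is also a ramified cover of a curve of genus one. So all but finitely many fibres of $W_i\to E$ are geometrically integral of genus at least $2$, and have finitely many $k$-points by Faltings' theorem \cite{Fal83}. By (a), some point of $W^\circ(k)$ lifts to no $W_i(k)$. Its image in $X(k)$ gives a contradiction.
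\end{proof}

\section{K3 surfaces attached to plane cubics}\label{sec:cubics}

We work over $\CC$ unless stated otherwise. The following lemma will be applied to two different pairs of forms.

\begin{lemma}\label{lem:forms}
Let $(I,J)$ be a general pair of binary forms of degrees $2$ and $3$.
\begin{enumerate}
\item The form $4I^3+27J^2$ is a general binary sextic.
\item Apart from the zeros of $IJ$, the function $j_{I,J}=1728\cdot4I^3/(4I^3+27J^2)$ has exactly three critical points. They are simple, and the three critical values are algebraically independent functions of $(I,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Source and target have dimension $7$, and the differential $(I',J')\mapsto12I^2I'+54JJ'$ is injective when $I$ and $J$ are coprime.

(2) The map $j_{I,J}$ has degree $6$, so its ramification divisor has degree $10$. The zeros of $IJ$ account for $7$ of this. The maps $j_{I,J}$ form a family of dimension $6$, or of dimension $3$ up to automorphisms of the source. Only finitely many covers of degree $6$ have a given set of branch values. So besides $0$ and $1728$ there must be three branch values varying independently.
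\end{proof}

For general $s=(a,b,q_1,q_2)$ put
\[\Phi(x,u,v)=x^3+a(u,v)\,x+b(u,v),\qquad E=\{\Phi=0\}\subset\PP^2 .\]
We have two maps to the line with coordinate $z=u/v$. The first is the projection $\tau\colon E\to\PP^1$ from $O=(1:0:0)$. It has degree $3$, six ramification points $R_1,\dots,R_6$ and branch points $z_i=\tau(R_i)$. By Lemma~\ref{lem:forms}(1), these are six general points. The second is $q=q_1/q_2\colon\PP^1\to\PP^1$. It has degree $4$, and its branch points $\alpha_1,\dots,\alpha_6$ are general by the Riemann existence theorem.

Consider the pencil of genus one curves
\begin{equation}\label{eq:pencil}
w^2=v\,q_1(t)-u\,q_2(t).
\end{equation}
Its Jacobian is $y^2=x^3+I(u,v)x+J(u,v)$, where $I$ and $J$ are the suitably normalised invariants of the quartic and have degrees $2$ and $3$ in $(u,v)$. The zeros of $4I^3+27J^2$ are the $\alpha_j$, and rescaling $(q_1,q_2)$ rescales this sextic. So it is a general sextic, and $(I,J)$ is a general pair for dimension reasons.

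Let $p(z)$ be a local branch of the period of \eqref{eq:pencil}, with values in the upper half-plane. The modular function $j$ has ramification indices $3$ and $2$ over $0$ and $1728$. So by Lemma~\ref{lem:forms}(2), $p$ has exactly three critical points $z_7,z_8,z_9$, all simple. We obtain local holomorphic functions of $s$,
\[p_i=p(z_i),\qquad i=1,\dots,9 .\]
Their differentials are independent at a general point. Indeed, $p_7,p_8,p_9$ are independent and depend only on $(q_1,q_2)$, while $z_1,\dots,z_6$ can be moved freely by varying $(a,b)$.

Fix a dense Zariski open subset $S\subset\Aff^{17}$, defined over $\QQ$, on which the genericity conditions above hold. In particular $E$ is smooth, the fifteen points $\alpha_j,z_i$ are distinct, and $dp_1,\dots,dp_9$ are independent. We will shrink $S$ finitely many more times, so that the constructions below can be made in smooth families. For $s\in S$, the surface $X=X_s$ is an elliptic K3 surface with $24$ fibres of type $I_1$, lying over $q^{-1}(\{z_1,\dots,z_6\})$. Its zero section $\sigma$ and fibre class $F$ span a copy of $U$.

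\begin{lemma}\label{lem:generic}
The family $(X_s)_{s\in S}$ has nine moduli, and $\Pic(X_s)=U$ for very general $s$.
\end{lemma}

\begin{proof}
The elliptic surface $X_s$ determines, and is determined by, the cover $j_{a,b}\circ q$ of the $j$-line. The branch values of this cover other than $0$ and $1728$ are the three given by Lemma~\ref{lem:forms}(2) for $(a,b)$, together with the six values $j_{a,b}(\alpha_j)$. These nine vary independently. This proves the first claim.

For the second, fix a general $s$ and replace $q_1$ by $q_1+cq_2$, with $c\in\CC$. The resulting Weierstrass surface is smooth, except for the $36$ values $c=z_i-\alpha_j$ with $i\le6$, where it has one node. Let $\Lambda_0$ be the lattice of classes orthogonal to $U$ which are algebraic for very general $c$. The monodromy around each of the $36$ values is a power of the reflection in a $(-2)$-class $\delta$ orthogonal to $U$. If it acted nontrivially on $\Lambda_0$, then $\delta$ would lie in $\Lambda_0$. This is impossible because all fibres are irreducible. So the monodromy on $\Lambda_0$ is trivial, and every section of the geometric generic member is defined over $\CC(c)$.

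Now $\CC(c,t)=\CC(z,t)$, where $z=q(t)+c$. Over this field our elliptic curve is the quadratic twist of $y^2=\Phi(x,z,1)$ by $q_2(t)$. A point of infinite order would give a non-constant map over $\CC(z)$ from the constant genus one curve $w^2=q_2(t)$ to the non-isotrivial curve $y^2=\Phi(x,z,1)$. There is no such map, so $\Lambda_0=0$.
\end{proof}

We now construct the cover. The functions $(x:q_1:q_2)$ define a morphism $g\colon X\to\PP^2$. It pulls lines back to members of $|2\sigma+4F|$, and it maps each fibre onto a line through $O$. For $P\in E$, let $T_P$ be the tangent line and $P'$ its third point of intersection with $E$. The map $P\mapsto P'$ is \'etale of degree $4$. Hence
\[\theta\colon E\to\PP^1,\qquad\theta(P)=\tau(P'),\]
has degree $12$ and is branched exactly over $z_1,\dots,z_6$. Note that $\theta(R_i)=z_i$.

On $E$, the derivative $\Phi_x$ has simple zeros at the $R_i$ and no others. Away from these points, $(u:v)$ is a coordinate on $T_P$, and the restriction of $\Phi$ to $T_P$ is the nonzero binary cubic
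\[\Phi\Bigl(-\frac{\Phi_u(P)u+\Phi_v(P)v}{\Phi_x(P)},\,u,\,v\Bigr).\]
It has a double root at $\tau(P)$ and a further root at $\theta(P)$. As a function of $P$ it has a pole of order exactly $3$ at each $R_i$. We substitute $(u,v)=(q_1,q_2)$ and remove square factors. Locally analytically on $E$, the family of curves $g^{-1}(T_P)$ is then birational to
\begin{equation}\label{eq:W}
w^2=r(P)\,\bigl(v(P')\,q_1(t)-u(P')\,q_2(t)\bigr),
\end{equation}
where $r$ is a local coordinate near each $R_i$ and a unit elsewhere. Thus the general curve $g^{-1}(T_P)$ has geometric genus one. Let
\[\phi\colon W=W_s\to E\]
be the relatively minimal model of this family, $\Gamma$ a general fibre, and $f\colon W\dashrightarrow X$ the natural map.

\begin{lemma}\label{lem:W}
Let $s\in S$.
\begin{enumerate}
\item The singular fibres of $\phi$ are $72$ of type $I_1$ and six of type $I_0^*$. We have $b_2(W)=110$ and $K_W=\phi^*L$, where $L$ has degree $9$.
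\item The monodromy of $\phi$ has no invariants on $H^1(\Gamma,\QQ/\ZZ)$ and no coinvariants on $H^1(\Gamma,\ZZ)$.
\item The map $f$ satisfies conditions \textup{(b)} and \textup{(c)} of Proposition~\ref{prop:criterion}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:W}, the singular fibres have type $I_1$ over the sets $\theta^{-1}(\alpha_j)$ and type $I_0^*$ over the $R_i$. So $e(W)=108$, $\chi(\mathcal O_W)=9$ and $b_1(W)=2$. The canonical bundle formula gives the rest.

(2) The Galois closure of $q$ has group $S_4$. It is linearly disjoint from $\theta$, because the two branch loci are disjoint. The $2$-torsion of the Jacobian of \eqref{eq:W} is given by the cubic resolvent, so the monodromy on $H^1(\Gamma,\ZZ/2)$ is all of $\mathrm{GL}_2(\ZZ/2)$. Moreover the monodromy around $R_i$ is $-1$. These two facts imply the claim.

(3) The map $f$ is birational to the base change along $g$ of the projection
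\[\{(P,Q): Q\in T_P\}\to\PP^2 .\]
This projection is finite, and \'etale away from $E$ and its nine inflectional tangents. No inflectional tangent passes through $O$, because $\tau$ is simply ramified. This proves (b). Finally $f(\Gamma)^2=(2\sigma+4F)^2=8$.
\end{proof}

\begin{proposition}\label{prop:section}
Let $s\in S(\ov\QQ)$. If $\phi\colon W_s\to E$ has a section, then $X_s$ has the potential Hilbert property.
\end{proposition}

\begin{proof}
The curve $w=0$ is an irreducible $4$-section, by the linear disjointness used above. So the involution $w\mapsto-w$ takes the given section to a different one. Their difference has infinite order by Lemma~\ref{lem:W}(2). Choose a number field $k$ over which all these data are defined and $E(k)$ is infinite. By Silverman's specialisation theorem \cite{Silverman}, all but finitely many fibres over $E(k)$ have infinitely many $k$-points. Now Proposition~\ref{prop:criterion} applies.
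\end{proof}

\section{The periods of the cover}\label{sec:periods}

Let $\TT$ be the variation of Hodge structure on $S$ formed by the spaces $U^\perp\subset H^2(X_s,\QQ)$. Let $\HH$ be the orthogonal complement in $H^2(W_s,\QQ)$ of the fibre components and of a bisection $t=\mathrm{const}$. Then
\[\HH_s\cong H^1(E,R^1\phi_*\QQ),\qquad\dim\HH_s=110-26=84,\qquad\HH_s^{2,0}=H^0(E,L).\]
After shrinking $S$, pull-back by $f$ is a morphism of variations. For very general $s$, the Hodge structure $\TT_s$ is irreducible by Lemma~\ref{lem:generic}. So $f^*$ embeds it into the orthogonal complement of the algebraic classes. We obtain an orthogonal decomposition
\[\HH=\TT\oplus\HH',\qquad\operatorname{rk}\HH'=64,\qquad h^{2,0}(\HH')=8 .\]
We write $\omega_X$ for a local generator of $\TT^{2,0}$.

We first check that there is no topological obstruction to a section whose class is orthogonal to $\TT$.

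\begin{lemma}\label{lem:odd}
There is a class $\gamma\in H^2(W,\ZZ)$, orthogonal to $\TT$, such that $\gamma\cdot\Gamma$ is odd.
\end{lemma}

\begin{proof}
Every fibre of $\phi$ has a component of multiplicity one, so $R^2\phi_*\ZZ$ has a global section of degree one. By Lemma~\ref{lem:W}(2) we have $H^2(E,R^1\phi_*\ZZ)=0$. So this section lifts to $H^2(W,\ZZ)$ by the Leray spectral sequence. In particular $\Gamma$ is not divisible by $2$ in the unimodular lattice $\Lambda=H^2(W,\ZZ)/\mathrm{torsion}$.

Next, some $h\in\pi_1(S)$ satisfies $h^2+h+1=0$ on $\TT$. To see this, note that $\TT$ extends to the open set $S'\subset\Aff^{17}$ on which \eqref{eq:X} is smooth, and that $\pi_1(S)\to\pi_1(S')$ is surjective. For general $b,q_1,q_2$, the loop $(0,e^{i\vartheta}b,q_1,q_2)$ with $0\le\vartheta\le4\pi$ lies in $S'$. Its monodromy is induced by the automorphism $(x,y)\mapsto(e^{4\pi i/3}x,y)$. This satisfies the required relation on the first cohomology of the fibres, hence on $\TT$.

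Suppose now that $\Gamma$ has even product with every class of $\Lambda$ orthogonal to $\TT$. By unimodularity, $\Gamma\equiv\nu\pmod{2\Lambda}$ for some $\nu\in\Lambda\cap\TT$. Since $h$ fixes $\Gamma$, we get
\[3\Gamma\equiv(1+h+h^2)\nu=0\pmod{2\Lambda},\]
a contradiction.
\end{proof}

Define pairwise disjoint reduced divisors on $E$ by
\[D_i=\{R_i\}\cup\{P:P'=R_i\}\quad(i\le6),\qquad D_i=\theta^{-1}(z_i)\quad(i=7,8,9).\]
The first six have degree $5$ and the last three have degree $12$. The next lemma is an adaptation of the main computation of \cite{SB}. We denote the Gauss--Manin connection by $\nabla$.

\begin{lemma}\label{lem:formula}
Let $s\in S$. There are trivialisations of $L$ at the points of the $D_i$ such that, for all tangent vectors $\xi,\xi'$ at $s$ and all local sections $\omega,\omega'$ of $\HH^{2,0}$,
\[\langle\nabla_\xi\omega,\nabla_{\xi'}\omega'\rangle=\sum_{i=1}^9\xi(p_i)\,\xi'(p_i)\,Q_i(\omega,\omega'),\qquad\text{where}\quad Q_i(\omega,\omega')=\sum_{P\in D_i}\omega(P)\,\omega'(P).\]
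\end{lemma}

\begin{proof}
Over a small neighbourhood of $s$, choose double covers $\widetilde E\to E$ branched at the $R_i$. We may compute on $\widetilde E$, at the cost of doubling all cup products. By \eqref{eq:W}, the fibration over $\widetilde E$ is locally a pull-back of the pencil \eqref{eq:pencil}, and its singular fibres have type $I_1$. Let $\VV$ be the local system of first cohomology of its smooth fibres. In a local basis $e_1,e_2$ of $\VV$, the Hodge line is spanned by $e_1+pe_2$. As a function on $\widetilde E$, the period $p$ has critical points exactly above the $D_i$. They are simple, and for a suitable basis the critical value above $D_i$ is $p_i$. At a singular fibre, $\exp(2\pi\sqrt{-1}\,p)$ is a local coordinate.

A holomorphic $2$-form $\omega$ corresponds to a $\VV$-valued form $\beta\otimes(e_1+pe_2)$, with $\beta$ a local holomorphic $1$-form on $\widetilde E$. The form $\beta$ vanishes above $P\in E$ if and only if $\omega\in H^0(E,L)$ vanishes at $P$. For $P=R_i$ this holds because $K_W$ is generated by $dr\wedge dt/w$ in the notation of \eqref{eq:W}, and $dr/\sqrt r$ is regular and nonzero on $\widetilde E$.

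Extend $\xi$ to a vector field, and let $\Xi$ be its unique meromorphic lift to the family of curves $\widetilde E$ with $\Xi(p)=0$. This lift is holomorphic away from the critical points of $p$, and tangent to the locus of singular fibres. The class $\nabla_\xi\omega$ is determined by its restriction to the complement of finitely many points, and there it is represented by the Lie derivative
\[\eta=(\mathcal L_\Xi\beta)\otimes(e_1+pe_2).\]
Define $\eta'$ in the same way from $\xi'$ and $\omega'$. By the residue formula for the cup product of forms of the second kind, $\langle\nabla_\xi\omega,\nabla_{\xi'}\omega'\rangle$ is a fixed nonzero multiple of $\sum\Res\langle\Theta,\eta'\rangle$, where $\Theta$ is a local primitive of $\eta$. At a singular fibre the forms $\mathcal L_\Xi\beta$ and $\mathcal L_{\Xi'}\beta'$ are holomorphic, so there is no contribution.

Near a critical point above $D_i$, choose a relative coordinate $\zeta$ with $p=p_i+\zeta^2$. Write $\beta=m(\zeta)\,d\zeta$ and $e_0=e_1+p_ie_2$. Then $\Xi=\xi-\frac{\xi(p_i)}{2\zeta}\partial_\zeta$. With $\kappa=\xi(p_i)m(0)/2$ we find
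\begin{align*}
\eta&=\bigl(\kappa\zeta^{-2}+O(1)\bigr)d\zeta\otimes(e_0+\zeta^2e_2),\\
\Theta&=\bigl(-\kappa\zeta^{-1}+O(\zeta)\bigr)e_0+\bigl(\kappa\zeta+O(\zeta^3)\bigr)e_2 .
\end{align*}
Hence $\Res\langle\Theta,\eta'\rangle=-2\kappa\kappa'\langle e_1,e_2\rangle$. Points of $\widetilde E$ above the same point of $E$ contribute equally. Absorbing the nonzero constants into the trivialisations gives the formula.
\end{proof}

Write $\cF^\bullet$ for the Hodge filtration. For $\lambda\in\cF^1\HH'_s$, define
\[\Psi_{s,\lambda}\colon T_sS\to(\HH_s'^{\,2,0})^\vee,\qquad\xi\mapsto\bigl(\omega\mapsto\langle\nabla_\xi\omega,\lambda\rangle\bigr).\]

\begin{lemma}\label{lem:ivhs}
Let $s\in S$.
\begin{enumerate}
\item We have $\langle\nabla_\xi\omega_X,\nabla_\xi\omega_X\rangle\ne0$ for some $\xi\in T_sS$.
\item Near $s$, the variation $\HH'$ has no subvariation with $h^{2,0}=1$.
\item Let $\xi\in T_sS$ satisfy $\xi(p_i)\neq0$ for all $i$. Then there is $\lambda\in\HH_s'^{\,1,1}$ such that $\Psi_{s,\lambda}$ is surjective and $\Psi_{s,\lambda}(\xi)=0$.
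\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi_1,\dots,\xi_9\in T_sS$ with $\xi_i(p_j)=\delta_{ij}$. Then $Q_i(\omega,\omega')=\langle\nabla_{\xi_i}\omega,\nabla_{\xi_i}\omega'\rangle$. So every orthogonal decomposition of $\HH$ into subvariations induces a decomposition of $H^0(E,L)$ which is orthogonal for all the $Q_i$.

Recall that $L$ has degree $9$ on a curve of genus one. For $i\le6$, restriction to $D_i$ is surjective on $H^0(E,L)$. So $\ker Q_i=H^0(E,L(-D_i))$, which has dimension $4$. Any two of these six kernels intersect trivially, as $L(-D_i-D_j)$ has negative degree. For $i\ge7$, restriction to $D_i$ embeds $H^0(E,L)$ into a nondegenerate quadratic space of dimension $12$. So $\dim\ker Q_i\le3$.

(1) If $Q_i(\omega_X,\omega_X)=0$, then $\omega_X\in\ker Q_i$. This happens for at most one $i\le6$.

(2) Otherwise we have a decomposition $H^0(E,L)=\CC\omega_X\oplus\CC\omega_1\oplus V_0$, orthogonal for all the $Q_i$, with $\dim V_0=7$. As in (1), for at least four indices $i\le6$ neither $\omega_X$ nor $\omega_1$ is isotropic for $Q_i$. For these indices $\ker Q_i\subset V_0$. But $V_0$ cannot contain two $4$-dimensional subspaces with trivial intersection.

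(3) Let $V_i\subset(\HH_s'^{\,2,0})^\vee$ be the space of functionals $Q_i(\omega,\cdot)$ with $\omega\in\HH_s'^{\,2,0}$. Each $V_i$ has dimension at least $4$. Any five of them span the whole $8$-dimensional space, because two of the five indices are at most $6$. By Rado's theorem \cite{Rado}, a family of subspaces has linearly independent representatives provided that any $n$ of them span a space of dimension at least $n$. So any eight of the $V_i$ have independent representatives.

For general elements $\varphi_i=Q_i(\omega_i,\cdot)\in V_i$, any eight of the nine are therefore independent. They satisfy a relation $\sum c_i\varphi_i=0$ with all $c_i\ne0$. Let $\lambda$ be the $(1,1)$-component of $\sum c_i\,\xi(p_i)^{-1}\nabla_{\xi_i}\omega_i$. By Lemma~\ref{lem:formula},
\[\Psi_{s,\lambda}(\xi')=\sum_{i=1}^9\frac{\xi'(p_i)}{\xi(p_i)}\,c_i\varphi_i ,\]
and this map has both required properties.
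\end{proof}

Let $\bG$ be the identity component of the Zariski closure of the monodromy group of $\HH$. It is semisimple, and normal in the generic Mumford--Tate group \cite{Andre}.

\begin{proposition}\label{prop:monodromy}
We have $\bG=\SO(\TT_s)\times\bG'$, with $\bG'\subset\SO(\HH'_s)$.
\end{proposition}

\begin{proof}
Let $s$ be very general. By Zarhin's theorem \cite{Zarhin}, the endomorphism algebra of $\TT_s$ is a CM field or a totally real field, and if it is $\QQ$ then the Hodge group is $\SO(\TT_s)$. Near $s$, the period $\omega_X$ stays in a fixed eigenspace of this field. In the CM case that eigenspace is totally isotropic, which contradicts Lemma~\ref{lem:ivhs}(1). If the field is totally real and larger than $\QQ$, the eigenspace has dimension at most $10$. The periods then lie on a quadric of dimension at most $8$, which contradicts Lemma~\ref{lem:generic} and the Torelli theorem. So the Hodge group is $\SO(\TT_s)$.

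The image of $\bG$ in $\SO(\TT_s)$ is a connected normal subgroup. It is nontrivial because the period map is not constant, so it is the whole group. Hence $\mathrm{Lie}\,\bG=\mathfrak g_1\oplus\mathfrak g'$, where $\mathfrak g_1\cong\mathfrak{so}(\TT_s)$ and $\mathfrak g'$ acts trivially on $\TT_s$. We must show that $\mathfrak g_1$ acts trivially on $\HH'_s$.

Suppose it does not. The only nontrivial irreducible representation of $\mathfrak{so}_{20}$ of dimension at most $64$ is the standard one. So $A=\mathrm{Hom}_{\mathfrak g_1}(\TT_s,\HH'_s)$ is nonzero. The generic Mumford--Tate group normalises $\mathfrak g_1$, so $A$ is a Hodge substructure of $\mathrm{Hom}(\TT_s,\HH'_s)$. Evaluation $A\otimes\TT_s\to\HH'_s$ is an injective morphism of Hodge structures. Comparing Hodge types shows that $A$ is of type $(0,0)$. As $s$ is very general, a nonzero element of $A$ embeds $\TT$ into $\HH'$ near $s$. This contradicts Lemma~\ref{lem:ivhs}(2).
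\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a small ball $B\subset S(\CC)$ and trivialise all local systems on it. Let $\check D$ be the compact dual of the $\bG(\RR)$-orbit containing the periods of $\HH$ on $B$. By Proposition~\ref{prop:monodromy} we have $\check D=\check D_1\times\check D'$, where $\check D_1\subset\PP(\TT_\CC)$ is the smooth quadric of dimension $18$ and $\check D'$ parametrises flags in $\HH'_\CC$. We will use the following theorem.

\begin{theorem}[Bakker--Tsimerman {\cite[Theorem~1.1]{BaT}}]\label{thm:AS}
Let $V\subset S\times\check D$ be an irreducible algebraic subvariety. Suppose that the intersection of $V$ with the graph of the multivalued period map of $\HH$ has an analytic component of dimension greater than $\dim S-\codim V$. Then the projection of this component to $S$ lies in a proper weak Mumford--Tate subvariety.
\end{theorem}

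A weak Mumford--Tate subvariety through a Hodge generic point is defined by an orbit of a normal subgroup of $\bG$. If it is proper, then the period map attached to some $\QQ$-simple factor of $\bG^{\mathrm{ad}}$ is locally constant on it. None of these finitely many period maps is constant on $B$, since otherwise the monodromy in that factor would be finite.

Let $\cU$ be the set of pairs $(s,\lambda)$ with $s\in B$, $\lambda\in\cF^1\HH'_s$ and $\Psi_{s,\lambda}$ surjective. By Lemma~\ref{lem:ivhs}(3), it is the complement of a proper analytic subset in a vector bundle over $B$. In particular it is connected. Surjectivity of $\Psi_{s,\lambda}$ means precisely that
\[\Pi\colon\cU\to\HH'_\CC,\qquad(s,\lambda)\mapsto\lambda,\]
is a submersion. The fibre of $\Pi$ through $(s,\lambda)$ is locally the germ $\NL(s,\lambda)\subset B$ along which $\lambda$ stays in $\cF^1$. This germ is smooth of codimension $8$, with tangent space $\ker\Psi_{s,\lambda}$.

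Call $(s,\lambda)$ \emph{degenerate} if there is a nonzero $\mu\in\TT_\CC$ with $\langle\mu,\omega_X\rangle=0$ along all of $\NL(s,\lambda)$.

\begin{lemma}\label{lem:nondeg}
The degenerate pairs form a proper analytic subset of $\cU$.
\end{lemma}

\begin{proof}
A pair is degenerate when the derivatives of $\omega_X$ of all orders along the fibre of $\Pi$ fail to span $\TT_\CC$. This is a closed analytic condition. So it suffices to find one pair which is not degenerate.

Choose a Hodge generic point $s\in B$ at which the period maps of all simple factors of $\bG^{\mathrm{ad}}$ have nonzero differential. Choose $\xi\in T_sS$ outside the kernels of these differentials and of $dp_1,\dots,dp_9$. Let $\lambda$ be given by Lemma~\ref{lem:ivhs}(3). Then $\xi$ is tangent to $\NL(s,\lambda)$, so this germ lies in no proper weak Mumford--Tate subvariety.

Suppose that $(s,\lambda)$ is degenerate, with $\mu$ as above. The condition $\lambda\in\cF^1$ defines a closed algebraic subset of $\check D'$. Near the period of $s$ it is given by eight equations. Their differentials are independent, because they are independent after pull-back to $B$. So the component $V'$ through this point has codimension $8$. The variety
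\[V=S\times(\check D_1\cap\mu^\perp)\times V'\]
has codimension $9$. It contains the graph of the period map over $\NL(s,\lambda)$, which has dimension $\dim S-8$. This contradicts Theorem~\ref{thm:AS}.
\end{proof}

\begin{proposition}\label{prop:complex}
There is a point $s\in B$ such that $\Pic(X_s)=U$ and $\phi\colon W_s\to E$ has a section.
\end{proposition}

\begin{proof}
The real classes are Zariski dense in $\HH_s'^{\,1,1}$. So by Lemma~\ref{lem:ivhs}(3), the set $\Pi^{-1}(\HH'_\RR)$ is non-empty. As $\Pi$ is a submersion, this set is locally of the form $\CC^9\times\RR^{64}\subset\CC^9\times\CC^{64}$. It is therefore not contained in a proper analytic subset of $\cU$. By Lemma~\ref{lem:nondeg}, the real $\lambda$ which occur in a non-degenerate pair form a non-empty open cone $\Omega\subset\HH'_\RR$.

Consider the classes $\gamma\in H^2(W,\ZZ)$ orthogonal to $\TT$ with $\gamma\cdot\Gamma$ odd. By Lemma~\ref{lem:odd} there is at least one, and we may add to it any integral class in $\HH'$. So their orthogonal projections to $\HH'_\RR$ include a translate of a lattice of full rank. Such a translate meets every non-empty open cone. Choose $\gamma$ with projection $\lambda\in\Omega$, and a non-degenerate pair $(s_0,\lambda)$.

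The difference $\gamma-\lambda$ is a rational combination of fibre components and the bisection. Hence $\gamma$ is of type $(1,1)$, and so is a divisor class, at every point of $\NL(s_0,\lambda)$. At these points the generic fibre of $\phi$ has a divisor of odd degree and one of degree $2$. By Riemann--Roch it has a rational point, so $\phi$ has a section.

Finally, by non-degeneracy each nonzero rational class in $\TT$ is algebraic only on a proper analytic subset of $\NL(s_0,\lambda)$. Any $s$ outside these countably many subsets has $\Pic(X_s)=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of moduli was found in Lemma~\ref{lem:generic}. Let $\Sigma\subset S(\ov\QQ)$ be the set of points at which $X_s$ has geometric Picard lattice $U$ and $\phi$ has a section. By Proposition~\ref{prop:section} it suffices to show that $\Sigma$ is Zariski dense.

Let $S_0\subset S$ be a non-empty Zariski open subset defined over $\ov\QQ$. Apply Proposition~\ref{prop:complex} to a ball in $S_0(\CC)$. The point $s$ and the section that it provides are defined over a finitely generated extension of $\ov\QQ$. Spreading out, we get an irreducible variety $S_1$ over $\ov\QQ$ and a morphism $S_1\to S_0$ with two properties: $\phi$ has a section at every point of $S_1$, and the geometric generic K3 surface over $S_1$ has Picard rank $2$.

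By a theorem of Andr\'e (see \cite[Theorem~1.1]{MP}), a smooth proper family over an irreducible $\ov\QQ$-variety has a fibre over a $\ov\QQ$-point whose Picard rank is that of the geometric generic fibre. At such a point of $S_1$ the Picard lattice has rank $2$ and contains $U$, so it equals $U$. The image of this point lies in $\Sigma\cap S_0$.
\end{proof}

\begin{remark}
The germs $\NL(s_0,\lambda)$ have codimension $8$ in a family with nine moduli, so the examples arise in one-parameter families. The proof gives neither equations for these families nor a bound for the degree of the number field.
\end{remark}

\section{Bisections on other elliptic K3 surfaces}\label{sec:bisections}

The points used in Proposition~\ref{prop:criterion} lie on the curves $[\ell](g^{-1}(T_P))$, which are bisections of genus one. The $2$-torsion curve $y=0$ of $X_s$ is special, since $g$ maps it onto $E$ with degree $4$. We close by showing that bisections cannot give the Hilbert property unless the Jacobian of this curve splits.

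\begin{proposition}
Let $X\colon y^2=x^3+A(t)x+B(t)$ be a K3 surface over a number field $k$ with $\Pic(X_{\ov k})=U$. Assume that the genus $10$ curve $C=\{y=0\}$ has geometrically simple Jacobian. Then the smooth $k$-points of all geometrically integral bisections over $k$ of geometric genus at most one together form a thin set.
\end{proposition}

\begin{proof}
The Mordell--Weil group is trivial, so the two points of such a bisection $\Delta$ in the generic fibre are opposite. Thus $\Delta$ is the inverse image of a section $x=\psi(t)$ of the ruled surface $X/\{\pm1\}$, with $\psi\in k(t)$. Let $D$ be the reduced divisor on $C$ of points where this section meets $C$ with odd multiplicity. These points give branch points of $\Delta\to\PP^1$. So $\deg D\le4$, and $D$ has at most one point in each fibre of $C\to\PP^1$.

By the Castelnuovo--Severi inequality, a divisor of degree at most $4$ on $C$ which moves in a pencil contains a fibre of $C\to\PP^1$. So $D$ is determined by its class. By Faltings' theorem on subvarieties of abelian varieties \cite{Fal94} and the simplicity of the Jacobian, only finitely many $D$ occur.

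Modulo even divisors and pull-backs from $\PP^1$, the divisor of $\psi-x\in k(C)^*$ is $D$. Suppose that two such functions have the same $D$. The divisor of their quotient is then, modulo even divisors, the pull-back of a divisor of even degree. So it becomes even after multiplication by an element of $k(t)^*$. As $\Pic(C)[2]$ is finite, the functions $\psi-x$ represent finitely many classes in
\[k(C)^*/k(t)^*k(C)^{*2}\cong H^1\bigl(k(t),X_\eta[2]\bigr),\]
where $X_\eta$ is the generic fibre and the isomorphism multiplies an element by its norm.

Each class defines a $2$-covering of $X_\eta$, hence a finite cover of $X$ of degree $4$. The norm of $\psi-x$ is a square in $k(\Delta)$. So over $k(\Delta)$ the class of $\psi-x$ is the Kummer class of the tautological point. It follows that the normalisation of $\Delta$ lifts to one of these finitely many covers.
\end{proof}

\begin{thebibliography}{99}

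\bibitem{Andre} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem{BaT} B.~Bakker and J.~Tsimerman, \emph{The Ax--Schanuel conjecture for variations of Hodge structures}, Invent. Math. 217 (2019).

\bibitem{BKU} G.~Baldi, B.~Klingler and E.~Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. 235 (2024).

\bibitem{BoT} F.~Bogomolov and Yu.~Tschinkel, \emph{Density of rational points on elliptic K3 surfaces}, Asian J. Math. 4 (2000); numbering as in arXiv:math/9902092.

\bibitem{CDJLZ} P.~Corvaja, J.~L.~Demeio, A.~Javanpeykar, D.~Lombardo and U.~Zannier, \emph{On the distribution of rational points on ramified covers of abelian varieties}, Compos. Math. 158 (2022).

\bibitem{CZ} P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. 286 (2017).

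\bibitem{Demeio} J.~L.~Demeio, \emph{Elliptic fibrations and the Hilbert property}, Int. Math. Res. Not. (2021).

\bibitem{Fal83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem{Fal94} G.~Faltings, \emph{The general case of S.~Lang's conjecture}, in: Barsotti Symposium in Algebraic Geometry, Academic Press, 1994.

\bibitem{GH} D.~Gvirtz-Chen and Z.~Huang, \emph{Rational curves and the Hilbert property on Jacobian Kummer varieties}, preprint (2022).

\bibitem{GM1} D.~Gvirtz-Chen and G.~Mezzedimi, \emph{A Hilbert irreducibility theorem for Enriques surfaces}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{GM2} D.~Gvirtz-Chen and G.~Mezzedimi, \emph{Non-thin rational points for elliptic K3 surfaces}, arXiv:2404.06844.

\bibitem{KU} N.~Khelifa and D.~Urbanik, \emph{Existence and density of typical Hodge loci}, arXiv:2303.16179.

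\bibitem{MP} D.~Maulik and B.~Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. 161 (2012).

\bibitem{Park} J.-Y.~Park, \emph{Analytically dense Mordell--Weil rank jumps on elliptic surfaces via transverse realization}, arXiv:2601.15543.

\bibitem{Rado} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford 13 (1942).

\bibitem{Serre} J.-P.~Serre, \emph{Topics in Galois theory}, 2nd ed., A~K~Peters, 2008.

\bibitem{SB} N.~I.~Shepherd-Barron, \emph{Generic Torelli and local Schottky theorems for Jacobian elliptic surfaces}, arXiv:2009.03633.

\bibitem{Silverman} J.~H.~Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. 342 (1983).

\bibitem{Voisin} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem{Xu} Z.~Xu, \emph{Potential density for hyper-K\"ahler fourfolds}, arXiv:2612.42794.

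\bibitem{Zarhin} Yu.~G.~Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983).

\end{thebibliography}

\end{document}
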